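\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage{hyperref}
\newcommand{\W}{\mathbb{W}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\widehat{H}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\cb}{\overline{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short computation of the $E_2$-page for $E_6^{hC_9}$]{A short computation of the $E_2$-page for $E_6^{hC_9}$: The Belmont--Ray theorem from a Koszul resolution}
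\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belmont and Ray determined $H^n(C_9;\pi_*E_6)$ for $n>0$ at the prime $3$, starting from an explicit model for the action. We give a short proof of their theorem. The model has a four-term Koszul resolution whose terms are separated in Tate cohomology by a congruence on the internal degree. The proof uses no spectral sequence and no machine calculation, and meets no extension problem.
\end{abstract}
\maketitle

\section*{Introduction}

By a theorem of Browder \cite{Browder}, the existence of framed manifolds of Kervaire invariant one is a question about a family of classes on the $2$-line of the $2$-primary Adams spectral sequence. Hill, Hopkins, and Ravenel \cite{HHR} answered it outside dimension $126$, and Lin, Wang, and Xu \cite{LWX} answered it there. Ravenel \cite{Ravenel} had earlier dealt with the corresponding family at each prime $p\geq5$. For $p=3$, Hill, Hopkins, and Ravenel \cite{HHR-odd} proposed using the action of $C_9$ on the Lubin--Tate spectrum $E_6$, through the homotopy fixed points spectral sequence
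\begin{equation}\label{eq:hfpss}
E_2^{n,t}=H^n(C_9;\pi_tE_6)\implies\pi_{t-n}E_6^{hC_9}.
\end{equation}

Belmont and Ray \cite{BR} computed this $E_2$ page for $n>0$ from the following model of the action. Let $\kk=\F_{3^6}$ and $\W=\W(\kk)$. Let a generator $\gamma$ of $C_9$ act on
\[ X=\W[x_0,\dots,x_8] \]
by $\gamma x_i=x_{i+1}$, with subscripts modulo $9$ and each $x_i$ in internal degree $-2$. Put
\[ M=X/(y_0,y_1,y_2),\qquad y_j=x_j+x_{j+3}+x_{j+6}. \]
Thus $M=\Sym(\Ind_{C_3}^{C_9}\overline\rho)$, where $\overline\rho$ is the reduced regular representation of $C_3=\langle\gamma^3\rangle$. Let $\Delta=x_0x_1\cdots x_8$, and let $I\subseteq M$ be the ideal generated by $3$ and the differences $x_i-x_j$.

\begin{conjecture}[Hill--Hopkins--Ravenel, Ray; {\cite[Conjecture 0.3]{BR}} for $C_9$]\label{conj:action}
The graded $\W[C_9]$-modules $\pi_*E_6$ and $(\Delta^{-1}M)^\wedge_I$ are isomorphic.
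\end{conjecture}

A recent preprint of OpenAI \cite{OAI} presents a proof of this conjecture as part of a solution of the $3$-primary Kervaire problem. We do not use that work, and we keep the conjecture as a hypothesis, as in \cite{BR}.

The computation in \cite{BR} runs through a localized Serre spectral sequence for $C_3\to C_9\to C_9/C_3$. Its input includes the invariants of a polynomial-exterior algebra, which are found by a double induction and a Gr\"obner basis calculation. Specially adapted bases then carry the completion through the two layers of cohomology. Finally one needs a convergence argument, a family of $d_3$ differentials, and a hidden extension.

We work with the whole group $C_9$ at once, and all of these steps disappear. The cohomology of $X$ is read off from the orbits of monomials. The $j$-th term of the Koszul resolution of $M$ over $X$ has Tate cohomology only in polynomial degrees congruent to $j$ modulo $3$. So only the two end terms can interact, and evaluating at a single point shows that they do not. The completion is handled by replacing $I$ with an ideal of symmetric polynomials.

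\textbf{Notation.} Put
\begin{gather*}
d_1=x_0x_3x_6,\qquad d_2=x_1x_4x_7,\qquad d_3=x_2x_5x_8,\\
s_1=d_1+d_2+d_3,\qquad s_2=d_1d_2+d_2d_3+d_3d_1,\qquad s_3=d_1d_2d_3=\Delta,
\end{gather*}
and $\delta=(d_1-d_2)(d_2-d_3)(d_3-d_1)$. Let $b_1$ generate $H^2(C_9;\Z)$. The \emph{weight} of a polynomial is its degree in the $x_i$, so weight $m$ means internal degree $t=-2m$. We write $V\{g_1,\dots,g_r\}$ for a direct sum of copies of $V$, shifted by the degrees of the symbols $g_i$. Completions and power series rings are formed one degree at a time.

Here is the result that we reprove.

\begin{theorem}[{\cite[Theorem 0.6]{BR}}]\label{thm:main}
Suppose that Conjecture \ref{conj:action} holds, and put $\tS=(\W/9)[b_1^\pm,s_3^\pm][[s_1,s_2]]$. In degrees $n>0$, the $E_2$ page of \eqref{eq:hfpss} agrees with the $\tS$-module
\[
\tS\{1,\cb,\delta,\cb\delta,f_0,\dots,f_5,F_0,\dots,F_5\}\big/(3s_1,3s_2,3\delta,3\cb\delta,3f_i,3F_i).
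\]
In the $(n,t)$ grading, $|b_1|=(2,0)$, $|s_i|=(0,-6i)$, and
\begin{gather*}
|\delta|=(0,-18),\qquad|\cb|=(3,-6),\qquad|\cb\delta|=(3,-24),\\
|f_i|=(1,-2-6a_i),\qquad|F_i|=(2,-4-6a_i),
\end{gather*}
where $(a_0,\dots,a_5)=(0,1,1,2,2,3)$.
\end{theorem}

The relations $3s_1$ and $3s_2$ are relations on scalars, so they apply to every generator, including $\cb$. The module structure on the $E_2$ page is the one transported from the model.

The ingredients have precedents. Sorting monomials into orbits and then dividing by one invariant linear form is the method of the Hopkins--Miller calculation for $C_p$ at height $p-1$; see \cite[Lemma 3.3]{GHMR} and \cite[Lemma 5.1]{Heard}. Belmont and Ray apply it to the subgroup $C_3$, and they also use the classical invariants $s_i$ and $\delta$. Koszul resolutions are an established tool in the modular invariant theory of cyclic groups \cite{SW,Symonds}. Completing at an ideal of invariants is likewise a standard device; compare \cite[\S3]{GHMR}. What we add is the observation that, applied directly to $C_9$, these tools give all of Theorem \ref{thm:main}. The introduction of \cite{OAI} indicates that its later sections also study the coefficient cohomology, using algebraic spectral sequences. We have not compared our argument with those sections, and claim no priority over intermediate results there.

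\textbf{Outline.} Section \ref{sec:perm} computes the Tate cohomology of $X$. Sections \ref{sec:prime-to-3} and \ref{sec:div-by-3} deduce that of $M$, first in weights prime to $3$ and then in weights divisible by $3$. Section \ref{sec:completion} inverts $\Delta$, completes, and finishes the proof.

\section{Tate cohomology with permutation coefficients}\label{sec:perm}

We begin with the polynomial ring $X$, before any relations are imposed. We use the following textbook facts about a finite cyclic group $C=\langle g\rangle$ and a $C$-module $V$ \cite[Chapter VI]{Brown}. The groups $\HH^*(C;V)$ are the cohomology of the periodic complex
\begin{equation}\label{eq:periodic}
\cdots\xrightarrow{\ N\ }V\xrightarrow{1-g}V\xrightarrow{\ N\ }V\xrightarrow{1-g}\cdots,\qquad N=\sum_{h\in C}h,
\end{equation}
with $\HH^0(C;V)=V^C/NV$. They agree with $H^*(C;V)$ in positive degrees and vanish on free $\W[C]$-modules. A generator of $H^2(C;\Z)$ acts invertibly on them, so only the parity of the cohomological degree matters. For a subgroup $C'$, Shapiro's lemma gives a natural isomorphism $\HH^*(C;\Ind_{C'}^CV')\cong\HH^*(C';V')$.

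From now on $\HH^n(V)$ means $\HH^n(C_9;V)$. Put
\[ P=\W[d_1,d_2,d_3],\qquad S=\W[s_1,s_2,s_3],\qquad Q=P^{C_9}/3\tr(P), \]
where $\tr=1+\gamma+\gamma^2$. Note that $\gamma$ permutes $d_1,d_2,d_3$ cyclically, and that all three rings lie in weights divisible by $3$.

\begin{lemma}\label{lem:X}
The inclusion $P\subseteq X$ induces isomorphisms
\[ \HH^0(C_3;X)\cong P/3,\qquad\HH^0(C_9;X)\cong Q. \]
For both groups, the Tate cohomology of $X$ vanishes in odd degrees.
\end{lemma}
\begin{proof}
The monomials fixed by $C_3$ are the monomials in $d_1,d_2,d_3$. Every nontrivial subgroup of $C_9$ contains $C_3$, so $C_9$ permutes the other monomials freely. Hence $X$ is the direct sum of $P$ and a free $\W[C_9]$-module, and we may replace $X$ by $P$. On $P$, the operator $N$ is $3$ for $C_3$ and $3\tr$ for $C_9$. This gives $\HH^0$. The odd groups vanish by Shapiro's lemma, since $P$ is a permutation module and a torsion-free module with trivial action has no odd cohomology in \eqref{eq:periodic}.
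\end{proof}

\begin{lemma}\label{lem:S}
The $S$-module $P$ is free on
\[ (\mu_0,\dots,\mu_5)=(1,\ d_1,\ d_2,\ d_1d_2,\ d_1^2,\ d_1^2d_2), \]
and $Q=S/(9,3s_1,3s_2)\oplus(S/3)\{\delta\}$.
\end{lemma}
\begin{proof}
Over any commutative ring, the symmetric polynomials in $d_1,d_2,d_3$ form a polynomial ring on $s_1,s_2,s_3$, over which the monomials $d_1^id_2^j$ with $i\leq2$, $j\leq1$ are a basis of all polynomials. This is the fundamental theorem on symmetric polynomials \cite[IV, \S6, Theorem 1]{Bourbaki}, and it gives the first claim.

Since $2$ is a unit, a cyclically invariant polynomial is the sum of a symmetric and an alternating one. An alternating polynomial is $\delta$ times a symmetric one. Hence $P^{C_9}=S\oplus S\delta$, and it remains to show that
\[ \tr(P)=(3,s_1,s_2)S\oplus S\delta. \]
The left side contains the right side, because $\tr$ is $S$-linear and
\[ \tr(1)=3,\quad\tr(d_1)=s_1,\quad\tr(d_1d_2)=s_2,\quad\tr(d_1d_2^2-d_1^2d_2)=\delta. \]
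Modulo the right side, every invariant is a polynomial in $s_3$. If such a polynomial is a trace, its coefficients are divisible by $3$, because $\tr$ multiplies the coefficient of each fixed monomial $s_3^i$ by $3$. This gives the other inclusion.
\end{proof}

\section{The Koszul resolution in weights prime to $3$}\label{sec:prime-to-3}

Next we impose the relations $y_0,y_1,y_2$. Together with $x_0,\dots,x_5$ they are polynomial generators of $X$, so they form a regular sequence. The Koszul complex $K=X\otimes_\W\Lambda_\W[\eps_0,\eps_1,\eps_2]$ with $\partial\eps_j=y_j$ is therefore a resolution
\[ 0\to K_3\to K_2\to K_1\to K_0\to M\to0. \]
Give $\eps_j$ weight $1$ and set $\gamma\eps_j=\eps_{j+1}$, with subscripts modulo $3$. All the maps are then $C_9$-equivariant, $P^{C_9}$-linear, and weight-preserving. We cut the resolution into short exact sequences
\begin{equation}\label{eq:ses}
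\begin{gathered}
0\to Z_1\to K_0\to M\to0,\qquad0\to Z_2\to K_1\to Z_1\to0,\\
0\to K_3\to K_2\to Z_2\to0.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:K}
The Tate cohomology of $K_j$ is concentrated in even degrees and in weights congruent to $j$ modulo $3$. For $j=0,1,2,3$, the $P^{C_9}$-module $\HH^0(K_j)$ is respectively
\[ Q,\qquad P/3,\qquad P/3,\qquad Q, \]
with weights raised by $j$.
\end{lemma}
\begin{proof}
We have $K_0=X$ and $K_3=X\eps_0\eps_1\eps_2$, and $\gamma$ fixes $\eps_0\eps_1\eps_2$ because a $3$-cycle is even. Moreover $\gamma$ cyclically permutes the $X$-basis $\eps_0,\eps_1,\eps_2$ of $K_1$ and the $X$-basis $\eps_0\eps_1,\eps_1\eps_2,\eps_2\eps_0$ of $K_2$. So
\[ K_1=\Ind_{C_3}^{C_9}(X\eps_0),\qquad K_2=\Ind_{C_3}^{C_9}(X\eps_0\eps_1). \]
Apply Lemma \ref{lem:X} and Shapiro's lemma.
\end{proof}

Write $V^{(j)}$ for the part of a graded module $V$ in weights congruent to $j$ modulo $3$. The splitting $V=V^{(0)}\oplus V^{(1)}\oplus V^{(2)}$ respects the actions of $C_9$ and $P^{C_9}$, so we may treat the three residues separately.

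\begin{proposition}\label{prop:12}
For $j=1,2$ there are $P^{C_9}$-linear, weight-preserving isomorphisms
\[ \HH^n(M^{(j)})\cong\HH^{n+j}(K_j). \]
\end{proposition}
\begin{proof}
Use Lemma \ref{lem:K} in the long exact sequences of \eqref{eq:ses}. In weights congruent to $1$, the modules $K_0,K_2,K_3$ have no Tate cohomology, and hence neither does $Z_2$. In these weights,
\[ \HH^n(M)\cong\HH^{n+1}(Z_1)\cong\HH^{n+1}(K_1). \]
In weights congruent to $2$, the modules $K_0,K_1,K_3$ have no Tate cohomology, so
\[ \HH^n(M)\cong\HH^{n+1}(Z_1)\cong\HH^{n+2}(Z_2)\cong\HH^{n+2}(K_2).\qedhere \]
\end{proof}

\section{The Koszul resolution in weights divisible by $3$}\label{sec:div-by-3}

In the remaining weights both $K_0$ and $K_3$ contribute. We show that $K_0$ gives the even cohomology and $K_3$ the odd cohomology.

\begin{proposition}\label{prop:0}
As $P^{C_9}$-modules, $\HH^0(M^{(0)})\cong Q$ and $\HH^{-1}(M^{(0)})\cong Q\{\cb\}$, where $\cb$ has weight $3$.
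\end{proposition}
\begin{proof}
In weights divisible by $3$, the modules $K_1$ and $K_2$ have no Tate cohomology, so
\[ \HH^n(Z_1^{(0)})\cong\HH^{n+1}(Z_2^{(0)})\cong\HH^{n+2}(K_3). \]
By Lemma \ref{lem:K}, this group is zero for odd $n$, and for even $n$ it is a copy of $Q$ on a generator $\cb$ of weight $3$. The first sequence of \eqref{eq:ses} now gives an exact sequence of $P^{C_9}$-modules
\[ 0\to\HH^{-1}(M^{(0)})\to Q\{\cb\}\xrightarrow{\ \theta\ }Q\to\HH^0(M^{(0)})\to0. \]
Since $Q$ is a quotient of $P^{C_9}$, it suffices to show that $\theta(\cb)=0$. The weight $3$ part of $Q$ is the line $\kk s_1$. By exactness, we need only check that $s_1$ is nonzero in $\HH^0(M)=M^{C_9}/NM$.

Evaluate at the point
\[ (x_0,\dots,x_8)=(1,0,0,1,0,0,1,0,0)\in\kk^9. \]
Each $y_j$ vanishes there, so we get a $\W$-algebra map $\varphi\colon M\to\kk$. The point is fixed by $C_3$, so $\varphi(Nu)=3\varphi(u+\gamma u+\gamma^2u)=0$ for all $u\in M$. But $\varphi(s_1)=1$.
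\end{proof}

\begin{corollary}\label{cor:M}
Put $S'=S/(9,3s_1,3s_2)$. As graded $S$-modules,
\[
\HH^n(M)\cong\begin{cases}
S'\{1\}\oplus(S/3)\{\delta,F_0,\dots,F_5\}&n\text{ even},\\
S'\{\cb\}\oplus(S/3)\{\cb\delta,f_0,\dots,f_5\}&n\text{ odd}.
\end{cases}
\]
The weights of $\cb,\delta,\cb\delta,f_i,F_i$ are $3,\ 9,\ 12,\ 1+3a_i,\ 2+3a_i$, respectively.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:12} and Lemma \ref{lem:K}, $M^{(1)}$ contributes a copy of $P/3$ to each odd degree, and $M^{(2)}$ contributes a copy to each even degree. Their weights are raised by $1$ and $2$, respectively. Let $f_i$ and $F_i$ correspond in these two copies to the monomial $\mu_i$, which has weight $3a_i$. Proposition \ref{prop:0} gives the contribution of $M^{(0)}$. Now expand $P/3$ and $Q$ by Lemma \ref{lem:S}.
\end{proof}

\section{Passing to the $I$-completion}\label{sec:completion}

It remains to invert $\Delta$ and complete. The differentials in \eqref{eq:periodic} are linear over invariants, so we first describe the $I$-adic topology using invariants. Let $e_1,\dots,e_9$ be the elementary symmetric polynomials in $x_0,\dots,x_8$, so that $e_9=\Delta=s_3$. Put
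\[ R=S[e_1,\dots,e_8]\subseteq X^{C_9},\qquad J=(3,e_1,\dots,e_8)\subseteq R. \]
The ring $R$ is a finitely generated $\W$-algebra, hence Noetherian.

\begin{lemma}\label{lem:J}
The $R$-module $M$ is finitely generated, and $I^r\subseteq JM\subseteq I$ for some $r$.
\end{lemma}
\begin{proof}
Each $x_i$ is a root of the monic polynomial $T^9-e_1T^8+\dots-e_9$ over $R$, which gives finite generation. It also gives $x_i^9\equiv e_9$ modulo $JM$. As $3\in J$, we get
\[ (x_i-x_j)^9\equiv x_i^9-x_j^9\equiv0\pmod{JM}. \]
So the finitely many generators of $I$ are nilpotent modulo $JM$, and some $I^r$ lies in $JM$. Conversely, $e_i\equiv\binom9ix_0^i\equiv0$ modulo $I$ for $1\leq i\leq8$.
\end{proof}

Recall that $J$-adic completion is exact on finitely generated modules over a Noetherian ring \cite[Proposition 10.12]{AM}. The usual proof applies one degree at a time to graded modules and a homogeneous ideal. Indeed, for $U\subseteq V$ the filtrations $J^rU$ and $U\cap J^rV$ are cofinal by the Artin--Rees lemma, and inverse limits are exact on towers of surjections.

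\begin{proposition}\label{prop:completion}
For every $n$ there is an isomorphism of graded $S$-modules
\[ \HH^n\big((\Delta^{-1}M)^\wedge_I\big)\cong\big(s_3^{-1}\HH^n(M)\big)^\wedge_{(s_1,s_2)}. \]
\end{proposition}
\begin{proof}
By Lemma \ref{lem:J} we may complete at $J$ in place of $I$. By the same lemma, the complex \eqref{eq:periodic} for $\Delta^{-1}M$ is a complex of finitely generated modules over the Noetherian ring $\Delta^{-1}R$. Exactness of localization and completion gives an $R$-linear isomorphism
\[ \HH^n\big((\Delta^{-1}M)^\wedge_I\big)\cong\big(\Delta^{-1}\HH^n(M)\big)^\wedge_J. \]

The ring $R$ acts on $\HH^n(M)$ by cup product, and hence through $\HH^0(X)=Q$. By the proof of Lemma \ref{lem:X}, the class of an invariant in $Q$ is found by keeping only its $C_3$-fixed monomials. The squarefree $C_3$-fixed monomials are the products of distinct $d_i$. Therefore
\[ e_3=s_1,\qquad e_6=s_2,\qquad e_i=0\ \text{ for }3\nmid i \]
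in $Q$. So the $J$-adic filtration of $\Delta^{-1}\HH^n(M)$ is its $(3,s_1,s_2)$-adic filtration. Since $9$ acts as zero, this is cofinal with the $(s_1,s_2)$-adic filtration.
\end{proof}

In particular, power series in $s_1$ and $s_2$ act on these groups by continuity.

\begin{theorem}\label{thm:tate}
With the degrees listed in Theorem \ref{thm:main}, there is an isomorphism of $\tS$-modules
\[
\HH^*\big(C_9;(\Delta^{-1}M)^\wedge_I\big)\cong\frac{\tS}{(3s_1,3s_2)}\{1,\cb\}\ \oplus\ \frac{\tS}{(3)}\{\delta,\cb\delta,f_0,\dots,f_5,F_0,\dots,F_5\}.
\]
\end{theorem}
\begin{proof}
Since $b_1$ acts invertibly, the left side is obtained from $\HH^0\oplus\HH^1$ by adjoining $b_1^\pm$. Apply Proposition \ref{prop:completion} to the sixteen cyclic summands in Corollary \ref{cor:M}. Inverting $s_3$, completing, and adjoining $b_1^\pm$ turns $S'$ into $\tS/(3s_1,3s_2)$ and $S/3$ into $\tS/(3)$.

Multiplication by powers of $b_1$ moves a generator to any cohomological degree of the same parity. We place $1$ and $\delta$ in degree $0$, the $f_i$ in degree $1$, the $F_i$ in degree $2$, and $\cb$ and $\cb\delta$ in degree $3$. The internal degrees are $-2$ times the weights in Corollary \ref{cor:M}.
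\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The direct sum in Theorem \ref{thm:tate} is the module presented in Theorem \ref{thm:main}. Conjecture \ref{conj:action} identifies the coefficients with $\pi_*E_6$, and $\HH^n=H^n$ for $n>0$.
\end{proof}

\begin{remark}
The classes of order $9$ come from the two ends of the Koszul resolution, each of which contains a trivial summand $\W$ with $\HH^0(C_9;\W)=\W/9$. The two ends contribute in opposite parities, which is why no extension problem arises. The classes $f_i$ and $F_i$ come from the two induced terms in the middle. There are six of each because $P$ has rank $3!$ over $S$.
\end{remark}

\end{document}
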